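# Short Proofs for Geometric Multicut

Claude

*Autonomous unpublished manuscript*

**Abstract.** GEOMETRIC $k$-CUT asks for a shortest fence that keeps polygons of $k$ different colors apart. Abrahamsen, Giannopoulos, Löffler, and Rote proved that the problem is NP-hard for three colors, and that allowing only segments between polygon corners loses a factor of at most $4/3$. We give short proofs of both theorems. The reduction uses one kind of square tile, made of rectangles with integer coordinates. The factor $4/3$ follows by doubling the edges in one of three classes of directions and then minimizing length subject to even degrees.

## 1 Introduction

**Problem Definition.** An instance of GEOMETRIC $k$-CUT consists of simple polygons with disjoint interiors, the *objects*, each with one of $k$ colors. Let $N$ be the set of their corners, and let $n$ count the corners with multiplicity. A *fence* $F$ is a finite plane graph with rectifiable edges that avoids the interiors of the objects and has no face meeting objects of two colors. The goal is to minimize its length $|F|$.

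We give each face the color of the objects it meets, or an arbitrary color if it meets none. Every point off $F$ then has a color, and a path between points or objects of different colors must meet $F$.

The *free space* $\Phi$ is the plane minus the interiors of the objects. Let $\mathcal A$ be the arrangement of all segments in $\Phi$ with both endpoints in $N$, and let $F_{\mathcal A}$ be a shortest fence contained in $\mathcal A$.

The problem was introduced by Abrahamsen, Giannopoulos, Löffler, and Rote [1]. After solving the case $k=2$ by a minimum cut, they prove two main theorems.

The first is NP-hardness for $k=3$. Their reduction has six kinds of tiles. The clause tile requires a nested case analysis with numerically evaluated Steiner trees, and a further argument removes irrational coordinates.

The second is that $F_{\mathcal A}$ is within a factor $4/3$ of the optimum, which yields their approximation algorithms. They remove cycles from an optimal fence, choose edges to double by a recursion on trees, and decompose the result into crossing paths. They then show that suitable crossings survive when the paths are pulled tight.

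These descriptions refer to the arXiv version of [1]. We have not compared the text of the journal version, and we know of no independent proof of either theorem.

**Our Results.** We reprove both theorems without using any lemma of [1].

Section 4 shows NP-hardness even for axis-parallel rectangles with small integer coordinates (Theorem 7). There is one kind of tile, and it is analyzed by counting intersections of the fence with horizontal and vertical lines. This section can be read on its own. It passes through a variant of the planar colored multiterminal cut problem, which Dahlhaus et al. [5] showed to be hard for four colors and stated to be hard for three (see [2]). We prove the variant that we need.

Section 2 shows that a separating network with even degrees outside $N$ can be moved into $\mathcal A$ at no cost. This gives the structure of the bicolored case in Section 3 and the factor $4/3$ in Section 5 (Theorem 8).

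Tiles with two equally cheap states come from [1], as does the idea of doubling a third of the length to make degrees even. Splitting a vertex to shorten a network, and the fact that a full Steiner tree uses three directions, are classical [7]. Related local arguments produce straight crossings in shortest directed networks [9].

## 2 Structure of Shortest Networks

A *network* is a finite multigraph, possibly with loops, mapped continuously into $\Phi$ so that each edge is a rectifiable curve. Edges may cross, overlap, or have length zero. For each point of $N$, one designated vertex, its *terminal*, is mapped to that point. All other vertices are *Steiner vertices*. A network is *even* if all its Steiner vertices have even degree. Its *length* is the sum of the edge lengths, and its *rank* is $|E|-|V|$ plus the number of components.

Fix a reference point in the interior of each object. A network is *separating* if, for any two objects of different colors, some closed walk has different winding numbers around their reference points.

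A fence becomes a separating network when the points of $N$ are made vertices, because any two faces of a plane graph are separated by a cycle. Conversely, the image of a separating network with polygonal edges is a fence, because winding numbers are constant on its faces. This fence is no longer than the network.

To *clean* a network, repeat the following operations while possible:

- Delete a Steiner vertex of degree at most one, or a loop of length zero.
- Suppress a Steiner vertex of degree two that lies on two distinct edges.
- Contract a non-loop edge of length zero, keeping the terminal if one end is a terminal.

These operations preserve separation and evenness, and they increase neither length nor rank.

In the next two lemmas, $r$ is fixed, and $\mathcal C$ is either the class of all separating networks of rank at most $r$ or the class of all even ones among them.

**Lemma 1.** *If $\mathcal C$ is nonempty, it has a shortest member, which can be taken to be clean.*

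*Proof.* Take a minimizing sequence. Project it onto a fixed disk containing the objects, which increases no length and changes no winding number, and then clean its members.

The resulting graphs have bounded size. Indeed, $\sum_v(\deg v-2)=2(|E|-|V|)\le 2r$, so at most $2r+2|N|$ Steiner vertices have degree three or more. Each other Steiner vertex carries a loop, so there are at most $r$ of those. Finally, $|E|\le |V|+r$.

Pass to a subsequence with a fixed graph and parametrize the edges at constant speed. By the Arzelà–Ascoli theorem, a further subsequence converges uniformly. The limit lies in the closed set $\Phi$, and by lower semicontinuity its length is at most the infimum. The reference points have positive distance from $\Phi$, so all winding numbers in the limit agree with those in a sufficiently late member. Thus the limit belongs to $\mathcal C$, and we clean it. ∎

**Lemma 2.** *In a clean shortest member of $\mathcal C$, all edges are polygonal paths that bend only at points of $N$. Let $v$ be a Steiner vertex at a point $p\notin N$, and let $u_1,\dots,u_d$ be the unit vectors along which its edges leave $p$. If $d=2$, then $u_1=-u_2$. Moreover,*
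$$\Big\|\sum_{i\in S}u_i\Big\|\le 1 \tag{1}$$
*for every $S\subseteq\{1,\dots,d\}$, where in the even class we require $|S|$ to be odd.*

*Proof.* A small disk around a point of $\Phi\setminus N$ meets $\Phi$ in a convex set: a disk, a half-disk, or a segment. Rerouting within this set changes no winding number. Since no shortcut by a chord is possible, the edges are locally straight outside $N$, also across vertices of degree two. An edge has finitely many straight pieces, because it has finite length and $N$ is finite.

Suppose that $\sigma=\sum_{i\in S}u_i$ has norm greater than $1$. Fix a small $\rho>0$ and put $p_i=p+\rho u_i$. Add a Steiner vertex $v'$ at $p'=p+\varepsilon\sigma/\|\sigma\|$ and a straight edge $vv'$. For each $i\in S$, move the corresponding edge end from $v$ to $v'$, replacing the segment $p_ip$ by $p_ip'$. For small $\varepsilon>0$, all of this happens in the convex hull of $p$ and the points $p_i$, which lies in $\Phi$.

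The rank is unchanged. Every closed walk survives with the same winding numbers, using $vv'$ where necessary. The degrees of $v'$ and $v$ are $|S|+1$ and $d-|S|+1$, which are even when $d$ is even and $|S|$ is odd. So the new network is in $\mathcal C$. But the length has changed by
$$\varepsilon-\varepsilon\sum_{i\in S}\langle u_i,\sigma/\|\sigma\|\rangle+O(\varepsilon^2)=\varepsilon(1-\|\sigma\|)+O(\varepsilon^2)<0,$$
a contradiction. ∎

**Lemma 3.** *Every even separating network has length at least $|F_{\mathcal A}|$.*

*Proof.* Let $r$ be its rank. By Lemma 1, we may replace it by a clean shortest member of the even class. We claim that at a Steiner vertex located at $p\notin N$, the opposite of every edge direction is also an edge direction. Lemma 2 gives this for degree two, so let the degree be at least four.

Suppose that three directions $u_1,u_2,u_3$, in this angular order, point strictly to one side of a line through $p$. The angles $\alpha,\beta\ge0$ between $u_2$ and the other two satisfy $\alpha+\beta<\pi$. Hence
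$$\langle u_1+u_2+u_3,\,u_2\rangle=1+\cos\alpha+\cos\beta>1,$$
contrary to (1). Therefore every line through $p$ that contains none of the directions has exactly two of them on each side. When the line rotates past a direction $u_i$, this balance can persist only if $-u_i$ is a direction too. This proves the claim.

Each straight piece of the network can thus be prolonged within the network, at both ends, until it reaches a point of $N$. So the image of the network is a fence contained in $\mathcal A$. ∎

## 3 The Bicolored Case

**Corollary 4.** *For $k=2$, the fence $F_{\mathcal A}$ is optimal.*

*Proof.* From any fence, delete the edges that have the same color on both sides. In the remaining fence the colors alternate around each vertex, so all degrees are even. Apply Lemma 3. ∎

This is the fact behind the exact algorithm of [1], which finds $F_{\mathcal A}$ as a minimum cut in the dual graph of $\mathcal A$.

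## 4 Hardness of the Tricolored Case

We represent each vertex of a grid graph by a large square room that can take either of two colors at the same cost. Each edge becomes a narrow door, which must be fenced off when its two rooms have different colors.

### 4.1 An auxiliary NP-hard problem

In GRID LIST CUT, the input is a subgraph $G$ of the square grid, an integer $K$, and for each vertex a list of two of the colors red, green, and blue. A *coloring* chooses a color from each list. Its *cost* is the number of edges whose ends have different colors. The question is whether some coloring has cost at most $K$.

We use two classical facts:

- VERTEX COVER is NP-hard on planar graphs of maximum degree three [6].
- A planar graph of maximum degree four can be drawn, in polynomial time, in a square grid of polynomial size, with vertices at distinct grid points and edges as internally disjoint grid paths [11, 12].

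**Lemma 5.** *GRID LIST CUT is NP-hard, even with polynomially bounded coordinates.*

*Proof.* Write RG, GB, RB for the three lists. Let $H$ be a planar graph of maximum degree three. Give each vertex $v$ of $H$ the list RG, and attach to it a leaf with list GB. With the leaf colored optimally, its edge costs $1$ if $v$ is red and $0$ otherwise.

Replace each edge $uv$ of $H$ by a path $u,x,y,z,v$, where $x,y,z$ have the lists RG, GB, RB, respectively. Attach to $x$ a leaf with list RB, whose edge costs $1$ if $x$ is green and $0$ otherwise.

The edges $xy$, $yz$, $zv$ can be monochromatic only in green, blue, and red, respectively. Their least total cost is therefore $1$ if $x$ is green and $v$ is red, and $2$ otherwise. Including the leaf at $x$, the least cost is $3$ if $x$ and $v$ are both green, and $2$ otherwise. Choosing a color for $x$ different from that of $u$ costs $1$ and saves at most $1$. So the whole gadget costs $3$ if $u$ and $v$ are both green, and $2$ otherwise.

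If $U$ is the set of red vertices of $H$, the least total cost is thus
$$2|E(H)|+|U|+\#\{\text{edges of $H$ with no end in $U$}\}.$$
Adding an end of an uncovered edge to $U$ does not increase this number. Its minimum is therefore $2|E(H)|$ plus the size of a minimum vertex cover.

The graph we built is planar and has maximum degree four. Draw it in the grid, and give all vertices that subdivide an edge the list of one fixed end of that edge. The resulting path has least cost $1$ if its ends differ and $0$ otherwise, so the optimum is unchanged. ∎

### 4.2 Building an instance from one tile

Let $G$ have $q$ vertices and $m\ge1$ edges, and assume $0\le K\le m$. Put
$$w=4m+1,\qquad s=10qw,\qquad \ell=2s+w,$$
$$I=[s,s+w],\qquad J=(0,s)\cup(s+w,\ell).$$

Consider a vertex with list $\{a,b\}$, and let $c$ be the third color. Its *tile* is a copy of $[-1,\ell+1]^2$. It consists of an empty *room* $Q=[0,\ell]^2$ and a frame made of the following rectangular objects (Figure 1):

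- Four *walls* of color $a$, which form the closure of $J\times([-1,0]\cup[\ell,\ell+1])$.
- Four *walls* of color $b$, which form the closure of $([-1,0]\cup[\ell,\ell+1])\times J$.
- Four *plugs* of size $w\times1$ in the middles of the sides, and four unit squares in the corners, all of color $c$.

```
c a a a a a c c a a a a a c
b     |     ###     |     b
b     |     ###     |     b
b     |     ###     |     b
c#####|     ###     |#####c
b     |     ###     |     b
b     +-------------+     b   y0
b     |     ###     |     b
c a a a a a c c a a a a a c
      x1            x2
```
*Figure 1. A tile. The H-shape of color $a$ and the four stubs (#) are found in Lemma 6 and are not objects.*

Place the tiles side by side according to the grid positions of the vertices. For each edge of $G$, remove the two plugs that touch between its tiles. This leaves an empty $w\times2$ rectangle, a *door*. There remain $P=4q-2m$ plugs. Finally, fill each unused grid position adjacent to a tile with a solid red square.

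Let $C$ be the total length of the segments along which objects of different colors touch. These segments belong to every fence, and they meet the rooms and doors in only finitely many points. Define
$$M_0=C+4sq+wP.$$
The instance and the integer $M_0$ can be computed in polynomial time.

### 4.3 Solving the tile

For a Borel subset $A$ of a fence, let
$$X(A)=\int\#(A\cap\{x=t\})\,dt,\qquad Y(A)=\int\#(A\cap\{y=t\})\,dt.$$
If $\theta$ is the angle of the tangent, then by change of variables $X(A)$ and $Y(A)$ are the integrals of $|\cos\theta|$ and $|\sin\theta|$ along $A$. The triangle inequality gives
$$|A|\ge\sqrt{X(A)^2+Y(A)^2}. \tag{2}$$
In particular, $A$ is at least as long as its projection onto either axis.

A *stub* is a rectangle in a room that has the middle part, of length $w$, of a side of the room as one of its sides. The opposite side of the stub is its *inner end*.

**Lemma 6.** *Let $F$ be a fence and $Q$ a room. Then $|F\cap Q|\ge4s$. If $|F\cap Q|<4.4s$, then there are a color $\chi$ in the list of $Q$ and four stubs, one at each side of $Q$, such that:*

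1. *each inner end has color $\chi$, except for at most one point;*
2. *no point of $F$ lies in two stubs;*
3. *the part of $F\cap Q$ outside the stubs has length at least $4s$.*

*Proof.* A *column* is a segment $\{x\}\times[0,\ell]$ with $x\in J$, and a *row* is a segment $[0,\ell]\times\{y\}$ with $y\in J$. Call a row or column *quiet* if it contains at most one point of $F$.

On a quiet column, every point off $F$ can reach a wall of color $a$ without meeting $F$, so it has color $a$. On a quiet row, every such point has color $b$. Hence a quiet row and a quiet column must cross at a point of $F$. It follows that either no column is quiet or at most one row is. By symmetry, we may assume that at most one row is quiet. Since $J$ has length $2s$, we get $|F\cap Q|\ge Y(F\cap Q)\ge4s$.

Now suppose $|F\cap Q|<4.4s$. If no column with $x<s$ were quiet, then $X(F\cap Q)\ge2s$, and (2) would give $|F\cap Q|\ge\sqrt{20}\,s>4.4s$. So there is a quiet column at some $x_1<s$, and likewise one at some $x_2>s+w$.

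For all but at most two $y\in J$, each of the segments $[0,x_1]\times\{y\}$ and $[x_2,\ell]\times\{y\}$ joins a point of color $a$ to a wall of color $b$, and so meets $F$. Thus $F$ has length at least $4s$ in
$$R=([0,x_1]\cup[x_2,\ell])\times J.$$
Less than $0.4s<\ell$ remains for the rest of the room. Hence some segment $[x_1,x_2]\times\{y_0\}$ with $0<y_0<\ell$ misses $F$. It joins the two quiet columns, so it has color $a$.

Take $\chi=a$ and the stubs
$$[0,x_1]\times I,\qquad [x_2,\ell]\times I,\qquad I\times[0,y_0],\qquad I\times[y_0,\ell].$$
Their inner ends lie on the two quiet columns and the segment joining them. The stubs are disjoint from $R$, and they meet each other only in $I\times\{y_0\}$, which misses $F$. ∎

**Theorem 7.** *GEOMETRIC $3$-CUT is NP-hard, even for axis-parallel rectangles with polynomially bounded integer coordinates.*

*Proof.* We show that $G$ has a coloring of cost at most $K$ if and only if there is a fence of length at most
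$$M=M_0+wK+4m=M_0+w(K+1)-1.$$

Given such a coloring, give each room the color of its vertex and each door the color of one of its two rooms. Color the remaining empty space red. The boundaries between different colors form a fence. Contacts between objects contribute $C$. Each room contributes $4s$ along its walls and $w$ along each of its plugs. Each door contributes at most $4$ along its two short sides, plus $w$ if its rooms differ in color. The total is at most $M$.

Conversely, let $F$ be a fence with $|F|\le M$. Since $P+K+1\le4q$, we have
$$|F|<C+4sq+4qw=C+4sq+0.4s.$$
The contacts use length $C$ and each room uses at least $4s$, so each room uses less than $4.4s$. Lemma 6 now assigns a color $\chi$ to each room, and hence gives a coloring of $G$. Let $K'$ be its cost. The fence contains the following parts, which overlap in at most finitely many points:

- The contacts between objects, of length $C$.
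- Length at least $4s$ in each room, outside its stubs.
- Length at least $w$ in each stub that ends at a plug. The color of the plug is not in the list of the room, so all but at most one of the perpendicular segments from the inner end to the plug meet $F$.
- Length at least $w$ for each edge of $G$ with differently colored ends. Its door and the two adjoining stubs form a rectangle of width $w$, and all but at most two of the perpendicular segments between the two inner ends meet $F$.

Therefore $M_0+wK'\le|F|<M_0+w(K+1)$, and so $K'\le K$. The theorem follows from Lemma 5. ∎

## 5 Approximation

### 5.1 The factor $4/3$

**Theorem 8.** *For any number of colors and every fence $F$, we have $|F_{\mathcal A}|\le\frac43|F|$.*

*Proof.* View $F$ as a separating network, and let $r$ be its rank. Take a clean shortest separating network of rank at most $r$. It exists by Lemma 1, has length at most $|F|$, and satisfies Lemma 2.

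Subdivide its edges wherever they visit $N$, merge all vertices at each point of $N$ into its terminal, and suppress the remaining Steiner vertices of degree two. The network is still separating, and its edges are now segments of positive length. By (1) with $|S|=2$, any two edges at a Steiner vertex form an angle of at least $2\pi/3$. So every Steiner vertex has exactly three edges, at angles of exactly $2\pi/3$.

Divide the edges into three classes according to whether their direction, taken modulo $\pi$, lies in
$$[0,\pi/3),\qquad[\pi/3,2\pi/3),\qquad\text{or}\qquad[2\pi/3,\pi).$$
Each Steiner vertex has exactly one edge in each class. Double the edges in the class of least total length. All Steiner vertices then have degree four, so we have an even separating network of length at most $\frac43|F|$. Lemma 3 completes the proof. ∎

### 5.2 Computing a fence in $\mathcal A$

The passage to an algorithm is the one in [1], and as there we treat lengths as exact real numbers. Form the dual graph of $\mathcal A$, which has size $O(n^4)$, and weight each edge by the length of the corresponding edge of $\mathcal A$. The interior of each object is a cell. For each color, identify the nodes of its objects to a single terminal. Fences made of edges of $\mathcal A$ then correspond to *multiway cuts*, that is, edge sets whose removal separates all $k$ terminals from each other.

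A minimum-weight multiway cut can be approximated in polynomial time within $3/2-1/k$ deterministically [3, 4], and within $1.3438$ [8] or $1.2965$ [10] by randomized algorithms. Combining these factors with Theorem 8 gives the guarantees of both versions of [1].

**Theorem 9.** *In polynomial time, GEOMETRIC $k$-CUT can be approximated within $2-\frac4{3k}$ by a deterministic algorithm and within $\frac43\cdot1.2965$ by a randomized algorithm.* ∎
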